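\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathrm H}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\et}{\textup{\'et}}
\newcommand{\sol}{\mathrm{sol}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\title[Iwasawa's freeness theorem for projective curves]{Iwasawa's freeness theorem for the fundamental group of projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus at least two over an algebraically closed field of characteristic $p>0$. We prove that the maximal prosolvable quotient of the commutator subgroup of its \'etale fundamental group is free prosolvable of countably infinite rank. This is the analogue of Iwasawa's theorem on $\QQ^{\mathrm{ab}}$, and it holds for every $X$, including supersingular curves and curves over $\overline{\FF}_p$. More precisely, we determine the infinite abelian \'etale covers of $X$ over which all finite embedding problems with $p$-solvable kernel have proper solutions. The main step is a non-vanishing theorem: a non-zero mod $p$ representation of the fundamental group has non-zero first cohomology after twisting by almost any character of a given $\ZZ_\ell$-tower, $\ell\neq p$. It applies also when the relevant bundle has no Raynaud theta divisor. In particular, the $p$-rank grows linearly with the degree in every \'etale $\ZZ_\ell$-tower over $X$.
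\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $\pi$ be its \'etale fundamental group. A \textit{finite embedding problem} for a closed subgroup $N\subset\pi$ is a pair of continuous surjective homomorphisms
\begin{equation}\label{eq_EP}
\alpha:N\longrightarrow G,\qquad \varepsilon:E\longrightarrow G,
\end{equation}
where $E$ and $G$ are finite groups. Its \textit{kernel} is $\ker\varepsilon$. A \textit{solution} is a continuous homomorphism $\psi:N\to E$ with $\varepsilon\psi=\alpha$, and a surjective solution is called \textit{proper}. Thus a proper solution enlarges a connected \'etale $G$-cover to a connected \'etale $E$-cover.

Embedding problems detect freeness. Iwasawa \cite{Iw53} used them to show that the Galois group of the maximal solvable extension of $\QQ^{\mathrm{ab}}$ is a free prosolvable group, and Shafarevich conjectured that the whole absolute Galois group of $\QQ^{\mathrm{ab}}$ is free. An unramified version of Iwasawa's theorem is due to Uchida \cite{Uc82}. For a curve, the corresponding question is whether the commutator subgroup of the fundamental group is free. For affine curves in characteristic $p$ this was proved by Kumar \cite{Ku08,Ku09}, see also Pacheco, Stevenson and Zalesskii \cite{PSZ09}. For normal subgroups of the fundamental group of a projective curve in characteristic zero we refer to \cite{Za05,BSZ11}.

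Neither approach applies to a projective curve in characteristic $p$. There are no points at which covers may ramify, and no presentation of $\pi$ is known, cf. \cite[Section~6]{PS11}. Even embedding problems whose kernel is a $p$-group depend on the moduli of $X$. By the work of Pacheco and Stevenson \cite{PS00} and of Borne \cite{Bo04}, they are governed by the \textit{generalized Hasse--Witt invariants}
\[
\mathrm h^1(\pi,V):=\dim\HH^1(\pi,V),
\]
where $V$ runs over the representations of $\pi$ over $\overline{\FF}_p$. These numbers may be zero, as for the trivial representation on a curve of $p$-rank zero.

Recall that a finite group is \textit{$p$-solvable} if each of its composition factors has order $p$ or order prime to $p$. Our first result proves the analogue of Iwasawa's theorem, with no hypothesis on $X$ or $k$.

\begin{theorem}[Theorem \ref{thm_main}]\label{intro_main}
Let $N$ be a closed normal subgroup of $\pi$ with abelian quotient. The following are equivalent:
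\begin{enumerate}
\item the index $[\pi:N]$ is divisible by $\ell^\infty$ for every prime $\ell\neq p$;
\item every finite embedding problem for $N$ with $p$-solvable kernel has a proper solution;
\item the maximal prosolvable quotient of $N$ is free prosolvable of countably infinite rank.
\end{enumerate}
In particular, $(2)$ and $(3)$ hold for the closed commutator subgroup of $\pi$.
\end{theorem}

The group $G$ in (2) is arbitrary. We deduce the following (Corollaries \ref{cor_structure} and \ref{cor_covers}):
\begin{enumerate}
\item[(a)] the maximal prosolvable quotient of $\pi$ is the semidirect product of a free prosolvable normal subgroup and $\prod_{\ell\neq p}\ZZ_\ell$;
\item[(b)] every finite $p$-solvable group is the Galois group of a connected \'etale cover of some cyclic \'etale cover of $X$.
\end{enumerate}
We do not prove the analogue of the full Shafarevich conjecture. Kernels with a non-abelian composition factor of order divisible by $p$ are not treated here.

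To prove Theorem \ref{intro_main} one must produce classes in $\HH^1(\pi,V\otimes\chi)$ for a \textit{given} $V$ and infinitely many characters $\chi$. The classical tool is the theta divisor of the bundle $\mathcal B_X$ of locally exact differentials, constructed by Raynaud \cite{Ra82} and developed further by Tamagawa \cite{Ta04}. It handles the case where $V$ is trivial and $\chi$ is allowed to move in the whole Jacobian. However, Raynaud \cite{Ra00} showed that the tensor product of $\mathcal B_X$ with the bundle attached to $V$ need not have a theta divisor. Moreover, the characters of a given tower may all lie on the theta divisor of $\mathcal B_X$. Our second result covers both situations.

\begin{theorem}[Theorem \ref{thm_nonvanishing} and Corollary \ref{cor_prank}]\label{intro_nonvanishing}
Let $\ell\neq p$, and let $(X_n)_{n\geq0}$ be a connected \'etale $\ZZ_\ell$-tower over $X$.
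\begin{enumerate}
\item For every non-zero representation $V$ of $\pi$ over $\overline{\FF}_p$ there is an integer $h\geq1$ such that $\mathrm h^1(\pi,V\otimes\chi)=h$ for all but finitely many characters $\chi$ of the tower.
\item For $n\gg0$ the $p$-rank of $X_n$ equals $\lambda\ell^n+\nu$, where $\lambda$ and $\nu$ are integers and $1\leq\lambda\leq g-1$.
\end{enumerate}
\end{theorem}

The point is the positivity of $h$ and $\lambda$. The eventual constancy is a statement in the spirit of Sinnott \cite{Si87}, and comes from an argument of Boxall \cite{Bx92}. The bound $\lambda\geq1$ is attained in characteristic two by curves of arbitrarily large genus (Example \ref{example_AS}).

The invariant $\mathrm h^1(\pi,V)$ is the eventual rank of the Frobenius maps along the sequence of Frobenius pull-backs of the bundle attached to $V$, cf. \cite{Ka73} and \cite[Subsection~3.5]{BHT25}. We twist this sequence by line bundles from an abelian subvariety $B$ of the Jacobian. If an iterate of Frobenius vanished at the general point of $B$, it would vanish on finite, possibly non-reduced, subschemes of $B$ as well. We show that it does not vanish on a coset of the kernel of Verschiebung. The use of the Fourier--Mukai transform to exchange Frobenius and Verschiebung is familiar from the generic vanishing theory of Hacon and Patakfalvi \cite{HP16} and of Baudin \cite{Ba}. From this circle of ideas we need only one formula of Mukai.

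The paper is arranged as follows. Section \ref{sect_prelim} collects the known facts on $\pi$ and on its mod $p$ cohomology. Section \ref{sect_nonvanishing} contains the proof of Theorem \ref{intro_nonvanishing}, together with examples. In Section \ref{sect_EP} we solve embedding problems with minimal kernel and deduce Theorem \ref{intro_main}. Two lemmas, on torsion points and on surface groups, are proved in the Appendix.

\section{Periodic bundles and the cohomology of the fundamental group}\label{sect_prelim}

\subsection{The fundamental group}
For an open subgroup $U\subset\pi$ we write $X_U$ for the corresponding cover of $X$ and $g_U$ for its genus, so that $g_U-1=[\pi:U](g-1)$. Homomorphisms of profinite groups are continuous, and modules are discrete.

\subsubsection{}\label{sect_specialization}
Let
\[
\Gamma_m=\langle a_1,b_1,\ldots,a_m,b_m\mid [a_1,b_1]\cdots[a_m,b_m]=1\rangle .
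\]
A lifting of $X_U$ to characteristic zero gives a surjective specialization map $s:\widehat\Gamma_{g_U}\to U$. For every open subgroup $U'\subset U$, the map $s^{-1}(U')\to U'$ is the specialization map for the induced lifting of $X_{U'}$. It is therefore an isomorphism on maximal prime-to-$p$ quotients \cite[Expos\'e~X, \S3]{SGA1}. In particular $\pi$ is topologically generated by $2g$ elements, and its closed subgroups are countably based.

\subsubsection{}\label{sect_etale}
For a finite $U$-module $M$, the natural map $\HH^i(U,M)\to\HH^i_\et(X_U,M)$ is bijective for $i\leq1$ and injective for $i=2$. We shall use the following standard properties of the \'etale cohomology of curves \cite[Chapter~V]{Mi80}.
\begin{enumerate}
\item $\HH^2_\et(X_U,\FF_p)=0$, by the Artin--Schreier sequence.
\item For $\ell\neq p$ one has $\HH^2_\et(X_U,\FF_\ell)\cong\FF_\ell$. Pull-back to a connected finite cover is multiplication by the degree, and the cup product on $\HH^1_\et(X_U,\FF_\ell)$ is non-degenerate.
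\item If $M$ is killed by a prime $\ell\neq p$, then its Euler characteristic is $(2-2g_U)\dim M$. Hence $\dim\HH^1(U,M)\geq(2g_U-2)\dim M$.
\end{enumerate}

\subsubsection{}\label{sect_extension}
Let $N\subset\pi$ be a closed subgroup and $\psi$ a homomorphism from $N$ to a finite group. Choose an open normal subgroup $U_0\subset\pi$ with $U_0\cap N\subset\ker\psi$. Then $\psi$ extends to the open subgroup $NU_0$, through the isomorphism $NU_0/U_0\cong N/(N\cap U_0)$. In particular, every finite $N$-module is the restriction of a module over some open subgroup containing $N$.

\subsection{Frobenius-periodic bundles}
Let $\FF$ be the algebraic closure of $\FF_p$ in $k$. By a \textit{representation} we mean a continuous finite dimensional $\FF$-linear representation; its image is finite. We write $F$ for the absolute Frobenius of $X$ and $J=\mathrm{Pic}^0(X)$.

\subsubsection{}\label{sect_bundles}
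Let $V$ be a representation of $\pi$, regarded as a local system. Then $\mathcal V=V\otimes_\FF\OO_X$ is a vector bundle, and $V\mapsto\mathcal V$ is compatible with tensor products. If $V$ is defined over $\FF_{p^a}$, then $F^{a*}\mathcal V\cong\mathcal V$. For characters, Kummer theory shows that $\chi\mapsto L_\chi$ identifies $\mathrm{Hom}(\pi,\FF^\times)$ with the prime-to-$p$ torsion subgroup of $J(k)$.

The bundle $\mathcal V$ is trivial on a finite \'etale cover, so it is semistable of degree zero. If $L\in J(k)$ and $\HH^0(X,\mathcal V\otimes L)\neq0$, then $L^{-1}$ is a Jordan--H\"older factor of $\mathcal V$. There are thus only finitely many such $L$. The same applies to every $F^{n*}\mathcal V$.

\subsubsection{}\label{sect_phi}
For a vector bundle $\mathcal W$ on $X$, the unit map $\OO_X\to F^n_*\OO_X$ induces
\[
\varphi_n(\mathcal W):\HH^1(X,\mathcal W)\longrightarrow
\HH^1(X,\mathcal W\otimes F^n_*\OO_X)=\HH^1(X,F^{n*}\mathcal W).
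\]
This map is functorial in $\mathcal W$. It is $k$-linear for the first description of the target and $p^n$-linear for the second. Since $k$ is perfect, its rank is the same for both. We have
\begin{equation}\label{eq_composition}
\varphi_{n+m}(\mathcal W)=\varphi_m(F^{n*}\mathcal W)\circ\varphi_n(\mathcal W),
\end{equation}
so $\rk\varphi_n(\mathcal W)$ is a non-increasing function of $n$.

The next lemma goes back to Katz \cite{Ka73}. Its formulation for the stratified cohomology of periodic bundles is in \cite[Subsection~3.5]{BHT25}.

\begin{lem}\label{lem_stable_rank}
For a representation $V$ of $\pi$ we have $\mathrm h^1(\pi,V)=\rk\varphi_n(\mathcal V)$ for all $n\gg0$.
\end{lem}

\begin{proof}
Write $V=V_0\otimes_{\FF_q}\FF$ with $q=p^a$. The $q$-th power map of $\OO_X$ gives a $q$-linear endomorphism $\Phi$ of $\mathcal V=V_0\otimes_{\FF_q}\OO_X$, and the sequence of \'etale sheaves
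\[
0\longrightarrow V_0\longrightarrow\mathcal V\xrightarrow{1-\Phi}\mathcal V\longrightarrow0
\]
is exact. For a $q$-linear endomorphism $\Phi$ of a finite dimensional $k$-vector space, $1-\Phi$ is surjective, and the $\FF_q$-dimension of its kernel is the rank of $\Phi^j$ for $j\gg0$ \cite[\S1]{Ka73}. Hence $\dim_{\FF_q}\HH^1_\et(X,V_0)$ is the rank of $\Phi^j$ on $\HH^1(X,\mathcal V)$ for $j\gg 0$. This is the rank of $\varphi_{aj}(\mathcal V)$.
\end{proof}

\section{Non-vanishing of the first cohomology along a tower}\label{sect_nonvanishing}

\subsection{The generic rank of Frobenius on an abelian subvariety}
In this subsection $V$ is a non-zero representation of $\pi$, and $B\subset J$ is an abelian subvariety of positive dimension.

Let $A$ be the dual of $B$, and let $\mathcal P$ be the Poincar\'e bundle on $A\times B$. Composing an Albanese map of $X$ with the dual of the inclusion $B\subset J$, we get a morphism
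\[
u:X\longrightarrow\mathrm{Alb}(X)\longrightarrow A .
\]
The line bundle $\mathcal P_X=(u\times\mathrm{id})^*\mathcal P$ restricts to $L$ on $X\times\{L\}$ for every $L\in B(k)$. The map $\mathrm{Alb}(X)\to A$ is smooth and surjective, since its kernel is the dual abelian variety of $J/B$. Therefore $\HH^0(A,\Omega_A)\to\HH^0(X,\Omega_X)$ is injective, and the differential of $u$ is not zero.

For $n\geq1$ let $B_n\subset B$ be the open set of those $L$ for which
\[
\HH^0(X,F^{n*}\mathcal V\otimes L^{p^n})=0 .
\]
Its complement is finite by \S\ref{sect_bundles}. For $L\in B_n(k)$ we also have $\HH^0(X,\mathcal V\otimes L)=0$. By Riemann--Roch and cohomology and base change,
\[
\underline\varphi_n:\ R^1\mathrm{pr}_{B*}(\mathcal V\otimes\mathcal P_X)\longrightarrow
R^1\mathrm{pr}_{B*}(\mathcal V\otimes F^n_*\OO_X\otimes\mathcal P_X)
\]
is a map between vector bundles of rank $(g-1)\dim V$ on $B_n$, and its formation commutes with arbitrary base change. Its fiber at $L$ is $\varphi_n(\mathcal V\otimes L)$. Denote its generic rank by $r_n$. By \eqref{eq_composition},
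\begin{equation}\label{eq_ranks}
(g-1)\dim V\geq r_1\geq r_2\geq\cdots .
\end{equation}

Let $F_A$ be the absolute Frobenius of $A$, and consider the vector bundle
\[
\mathcal U_n:=u^*F^n_{A*}\OO_A
\]
on $X$. We first show that Frobenius cannot vanish after tensoring with $\mathcal U_n$.

\begin{lem}\label{lem_U}
Let $\mathcal W$ be a non-zero vector bundle of degree zero on $X$. Then $\varphi_n(\mathcal W\otimes\mathcal U_n)\neq0$.
\end{lem}

\begin{proof}
The equality $F_A^n\circ u=u\circ F^n$ gives a homomorphism of $\OO_X$-algebras
\[
\beta:\mathcal U_n\longrightarrow F^n_*\OO_X .
\]
We claim that $\beta$ is surjective at the generic point $\eta$ of $X$. The generic stalk of $F^n_*\OO_X$ is $k(X)$, regarded as an algebra over $k(X)^{p^n}$. The image of $\beta$ is the subalgebra generated by the pull-backs of the elements of $\OO_{A,u(\eta)}$. Since the differential of $u$ is not zero, this image contains a function $t$ with $dt\neq0$. Then $k(X)$ is separable over $k(t)$. It is thus both separable and purely inseparable over $k(X)^{p^n}[t]$, which proves the claim.

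So the cokernel of $\beta$ has finite support. As $X$ is a curve, it follows that
\[
\HH^1(\mathrm{id}_{\mathcal W}\otimes\beta):\HH^1(X,\mathcal W\otimes\mathcal U_n)\longrightarrow
\HH^1(X,\mathcal W\otimes F^n_*\OO_X)=\HH^1(X,F^{n*}\mathcal W)
\]
is surjective. By Riemann--Roch the target has dimension at least $(g-1)\rk\mathcal W>0$, so this map is not zero.

On the other hand, $\beta$ is the composite
\[
\mathcal U_n\longrightarrow\mathcal U_n\otimes F^n_*\OO_X\longrightarrow F^n_*\OO_X
\]
of the maps $x\mapsto x\otimes1$ and $x\otimes y\mapsto\beta(x)y$. Hence $\HH^1(\mathrm{id}_{\mathcal W}\otimes\beta)$ factors through $\varphi_n(\mathcal W\otimes\mathcal U_n)$, which is therefore not zero.
\end{proof}

\begin{prop}\label{prop_generic_rank}
We have $r_n\geq1$ for every $n\geq 1$.
\end{prop}

\begin{proof}
After twisting the $k$-structure of its source, $F^n_A$ becomes an isogeny $f:A'\to A$ over $k$. Let $S\subset B$ be the scheme-theoretic kernel of the dual isogeny $\widehat f$. By \cite[(3.4)]{Mu81}, the Fourier--Mukai transform takes $\widehat f^{\,*}$ to $f_*$. Applied to the skyscraper sheaf at the origin, this gives
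\[
\mathrm{pr}_{A*}(\mathcal P|_{A\times S})\cong f_*\OO_{A'}=F^n_{A*}\OO_A .
\]
Since $S$ is finite, we may choose $L\in B(k)$ such that the translate $T=L+S$ is contained in $B_n$. Translation by $L$ on $B$ changes $\mathcal P_X$ into $\mathcal P_X\otimes\mathrm{pr}_X^*L$. Pulling back the last isomorphism by $u$, we obtain
\[
\mathrm{pr}_{X*}(\mathcal P_X|_{X\times T})\cong L\otimes\mathcal U_n .
\]
By the projection formula for the finite morphism $X\times T\to X$, the map induced by $\underline\varphi_n|_T$ on global sections is therefore $\varphi_n(\mathcal V\otimes L\otimes\mathcal U_n)$. It is not zero, by Lemma \ref{lem_U} applied to $\mathcal W=\mathcal V\otimes L$.

Thus $\underline\varphi_n$ is a non-zero map of vector bundles on the integral scheme $B_n$. Such a map is non-zero at the generic point.
\end{proof}

\subsection{The non-vanishing theorem}
To compute $\mathrm h^1(\pi,V\otimes\chi)$ we need the entire Frobenius orbit of $L_\chi$ to be in general position in $B$. This is provided by the following lemma, which is essentially due to Boxall \cite{Bx92}.

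\begin{lem}\label{lem_torsion}
Let $B$ be an abelian variety over $k$, let $\ell\neq p$, and let $\Lambda\subset B(k)$ be a Zariski dense subgroup isomorphic to $\QQ_\ell/\ZZ_\ell$. Then every non-empty open subset of $B$ contains all but finitely many points of $\Lambda$.
\end{lem}

\noindent For a proof, see Appendix \ref{proof_torsion}.

\begin{thm}\label{thm_nonvanishing}
Let $\ell\neq p$, let $\pi\to\ZZ_\ell$ be a surjection, and let $\Lambda$ be the group of characters $\pi\to\FF^\times$ which factor through it. For every non-zero representation $V$ of $\pi$ there is an integer $h$ with $1\leq h\leq(g-1)\dim V$ such that
\[
\mathrm h^1(\pi,V\otimes\chi)=h
\]
for all but finitely many $\chi\in\Lambda$.
\end{thm}

\begin{proof}
Regard $\Lambda\cong\QQ_\ell/\ZZ_\ell$ as a subgroup of $J(k)$, and let $B$ be its reduced Zariski closure. Since $\Lambda$ is infinite and divisible, $B$ is an abelian subvariety of positive dimension. By \eqref{eq_ranks} and Proposition \ref{prop_generic_rank}, the sequence $(r_n)$ is eventually equal to an integer $h$ with $1\leq h\leq(g-1)\dim V$.

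Fix $n\geq 1$ such that $r_n=h$ and $F^{n*}\mathcal V\cong\mathcal V$, and fix such an isomorphism. Then also $r_{2n}=h$. Hence there is a non-empty open subset $W\subset B$ such that
\[
\rk\varphi_n(\mathcal V\otimes L)=\rk\varphi_{2n}(\mathcal V\otimes L)=h
\qquad\text{for all }L\in W(k).
\]
By Lemma \ref{lem_torsion} the set $\Lambda\setminus W$ is finite. Let $\chi\in\Lambda$ have order larger than that of any element of this set; this excludes only finitely many $\chi$. The line bundles $L_j:=L_\chi^{p^{jn}}$, $j\geq0$, belong to $\Lambda$ and have the same order as $\chi$. So they all lie in $W$.

Using the fixed isomorphism, we regard $\varphi_n(\mathcal V\otimes L_j)$ as a map
\[
t_j:\HH^1(X,\mathcal V\otimes L_j)\longrightarrow\HH^1(X,\mathcal V\otimes L_{j+1}).
\]
By \eqref{eq_composition} and the choice of $W$, both $t_{j+1}$ and $t_{j+1}t_j$ have rank $h$. Therefore
\[
t_{j+1}(\im t_j)=\im t_{j+1}\qquad(j\geq0).
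\]
By induction, the image of $t_j\cdots t_1t_0$ is $\im t_j$, which has dimension $h$. In other words, $\varphi_{(j+1)n}(\mathcal V\otimes L_\chi)$ has rank $h$ for every $j\geq0$. Lemma \ref{lem_stable_rank} now gives $\mathrm h^1(\pi,V\otimes\chi)=h$.
\end{proof}

\subsection{Application: the growth of the $p$-rank}
We write $\gamma(Y)=\dim\HH^1_\et(Y,\FF_p)$ for the $p$-rank of a curve $Y$.

\begin{cor}\label{cor_prank}
Let $\ell\neq p$, let $\pi\to\ZZ_\ell$ be a surjection, and let $X_n\to X$ be the associated cover of degree $\ell^n$. There are integers $\lambda$ and $\nu$ with $1\leq\lambda\leq g-1$ such that $\gamma(X_n)=\lambda\ell^n+\nu$ for all $n\gg0$.
\end{cor}

\begin{proof}
By Shapiro's lemma, $\gamma(X_n)$ is the sum of the numbers $\mathrm h^1(\pi,\chi)$ over the $\ell^n$ characters $\chi$ of $\mathrm{Gal}(X_n/X)$. Apply Theorem \ref{thm_nonvanishing} to the trivial representation.
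\end{proof}

If $J$ is simple, then $B=J$, and the existence of Raynaud's theta divisor \cite{Ra82} gives $\lambda=g-1$. In general $\lambda$ need not grow with the genus.

\begin{example}\label{example_AS}
Let $C$ be an elliptic curve, and let $m\geq2$ be prime to $p$. Choose a function $z$ on $C$ with a single pole, of order $m$, and let $X\to C$ be the cover $y^p-y=z$. Then $2g-2=(p-1)(m+1)$. Pull back a connected \'etale $\ZZ_\ell$-tower $(C_n)$ over $C$ to $X$. The cover $X_n\to C_n$ is cyclic of degree $p$ and has exactly $\ell^n$ branch points. The Deuring--Shafarevich formula \cite{Cr84} gives
\[
\gamma(X_n)-1=p\,(\gamma(C)-1)+(p-1)\ell^n .
\]
Thus $\lambda=p-1$ for every $m$. In particular $\lambda=1$ when $p=2$. When $g>p$ we have $\lambda<g-1$, so Frobenius is not generically bijective along $B$; that is, $B$ lies in Raynaud's theta divisor.
\end{example}

\begin{rem}
The assumption $\ell\neq p$ is needed in Corollary \ref{cor_prank}. If $\gamma(X)=1$, then $X$ has an \'etale $\ZZ_p$-tower, and the Deuring--Shafarevich formula shows that all its layers have $p$-rank one.
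\end{rem}

\section{Embedding problems over abelian covers}\label{sect_EP}

In this section $N$ is a closed normal subgroup of $\pi$ with abelian quotient. We consider the condition
\begin{equation*}\tag{D}\label{condition_D}
\ell^\infty\text{ divides }[\pi:N]\text{ for every prime }\ell\neq p .
\end{equation*}
Since $\pi/N$ is abelian and topologically finitely generated, \eqref{condition_D} means that $\pi/N$ surjects onto $\ZZ_\ell$ for every $\ell\neq p$. It holds for the closed commutator subgroup, because the abelianization of $\pi$ surjects onto $\ZZ_\ell^{2g}$.

\subsection{The cohomology of the subgroup}

\begin{lem}\label{lem_projective}
Assume \eqref{condition_D}. Then every finite embedding problem for $N$ has a solution.
\end{lem}

\begin{proof}
Let $\ell$ be any prime and $P$ a Sylow $\ell$-subgroup of $N$. By \S\ref{sect_etale},
\[
\HH^2(P,\FF_\ell)=\varinjlim_{U\supset P}\HH^2(U,\FF_\ell)\hookrightarrow
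\varinjlim_{U\supset P}\HH^2_\et(X_U,\FF_\ell),
\]
where $U$ runs over the open subgroups of $\pi$ containing $P$. For $\ell=p$ all terms on the right vanish. For $\ell\neq p$, condition \eqref{condition_D} shows that each such $U$ contains another one with index divisible by $\ell$, and the corresponding transition map is zero. In both cases $\HH^2(P,\FF_\ell)=0$. Thus $N$ has cohomological dimension at most one. It is therefore a projective profinite group \cite[Chapter~7]{RZ10}, which is the assertion.
\end{proof}

\begin{prop}\label{prop_infinite_H1}
Assume \eqref{condition_D}. Let $M$ be a non-zero finite $N$-module killed by a prime number. Then $\HH^1(N,M)$ is infinite.
\end{prop}

\begin{proof}
By \S\ref{sect_extension} we may extend $M$ to a module over an open subgroup $U\supset N$. Note that $g_U\geq2$.

Suppose first that $M$ is killed by a prime different from $p$. The kernel of the restriction $\HH^1(U,M)\to\HH^1(N,M)$ is $\HH^1(U/N,M^N)$. The group $U/N$ is topologically generated by $2g$ elements, being an open subgroup of an abelian profinite group with $2g$ generators. So this kernel has dimension at most $2g\dim M$. By \S\ref{sect_etale},
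\[
\dim\HH^1(N,M)\geq(2g_U-2-2g)\dim M .
\]
As $N$ has infinite index, we can make $g_U$ arbitrarily large by shrinking $U$. Hence $\HH^1(N,M)$ is infinite.

Now suppose that $M$ is killed by $p$, and put $V=M\otimes_{\FF_p}\FF$. Fix a prime $\ell\neq p$ and a surjection $U/N\to\ZZ_\ell$, and let $\Lambda$ be the corresponding group of characters of $U$. For $\chi\in\Lambda$ we have the inflation--restriction sequence
\[
0\longrightarrow\HH^1(U/N,V^N\otimes\chi)\longrightarrow\HH^1(U,V\otimes\chi)\longrightarrow
\bigl(\HH^1(N,V)\otimes\chi\bigr)^{U/N}.
\]
The composition factors of $V^N$ are characters of the abelian group $U/N$. A non-trivial character $\theta$ of $U/N$ has no cohomology: an element $\sigma$ with $\theta(\sigma)\neq1$ acts on the cohomology trivially, and also by the scalar $\theta(\sigma)$. So the left-hand term vanishes for all but finitely many $\chi\in\Lambda$.

The middle term is non-zero for all but finitely many $\chi\in\Lambda$, by Theorem \ref{thm_nonvanishing} applied to the curve $X_U$. Hence, for infinitely many $\chi$, the group $U/N$ has an eigenvector in $\HH^1(N,V)$ with character $\chi^{-1}$. These eigenvectors are linearly independent. Therefore $\HH^1(N,V)=\HH^1(N,M)\otimes_{\FF_p}\FF$ is infinite dimensional.
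\end{proof}

\subsection{Embedding problems with minimal kernel}
We say that the embedding problem \eqref{eq_EP} has \textit{minimal kernel} if $K=\ker\varepsilon$ is a minimal non-trivial normal subgroup of $E$. Then $K$ is either elementary abelian or a product of isomorphic non-abelian simple groups.

\begin{prop}\label{prop_abelian}
Assume \eqref{condition_D}. Every finite embedding problem for $N$ with minimal abelian kernel has a proper solution.
\end{prop}

\begin{proof}
Conjugation makes $K$ a $G$-module, and hence an $N$-module. By Lemma \ref{lem_projective} there is a solution $\psi_0$. All solutions are the maps $c\cdot\psi_0$, where $c:N\to K$ is a continuous cocycle. By Proposition \ref{prop_infinite_H1} there are infinitely many of them.

Let $\psi$ be a solution with image $H\neq E$. Since $HK=E$ and $K$ is abelian, $H\cap K$ is a normal subgroup of $E$ strictly contained in $K$. So $H\cap K=1$, and $\psi=(\varepsilon|_H)^{-1}\alpha$ is determined by $H$. Thus only finitely many solutions fail to be proper.
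\end{proof}

For non-abelian kernels of order prime to $p$ we pass to surface groups. The following lemma is a variant of the stabilization argument of Dunfield and Thurston \cite[Section~6]{DT06}.

\begin{lem}\label{lem_surface}
Let $\varepsilon:E\to G$ be a surjection of finite groups whose kernel is a minimal normal subgroup, and let $m\geq|E|^2$. If a surjection $\Gamma_m\to G$ lifts to a homomorphism $\Gamma_m\to E$, then it lifts to a surjective one.
\end{lem}

\noindent For a proof, see Appendix \ref{proof_surface}.

\begin{prop}\label{prop_nonabelian}
Assume \eqref{condition_D}. Every finite embedding problem for $N$ whose kernel is minimal, non-abelian and of order prime to $p$ has a proper solution.
\end{prop}

\begin{proof}
Take a solution (Lemma \ref{lem_projective}) and extend it to a homomorphism $\psi_0:U\to E$ on an open subgroup $U\supset N$. Shrinking $U$, we may assume that $m:=g_U\geq|E|^2$. The map $\alpha_U=\varepsilon\psi_0$ extends $\alpha$, so it is surjective. Let $s:\widehat\Gamma_m\to U$ be the specialization map. Lemma \ref{lem_surface} gives a surjection $\widetilde\psi:\widehat\Gamma_m\to E$ with $\varepsilon\widetilde\psi=\alpha_Us$.

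Put $U'=\ker\alpha_U$. Then $\widetilde\psi$ maps $s^{-1}(U')$ into $K$, which has order prime to $p$. By \S\ref{sect_specialization}, the restriction of $\widetilde\psi$ to $s^{-1}(U')$ factors through $U'$. So $\widetilde\psi$ is trivial on $\ker s$, and descends to a surjection $\psi:U\to E$ with $\varepsilon\psi=\alpha_U$.

The subgroup $\psi(N)$ is normal in $E$ with abelian quotient, so it contains the perfect group $K$. It also maps onto $G$. Hence $\psi(N)=E$.
\end{proof}

\subsection{Freeness of the prosolvable quotient}
For a profinite group $H$, let $H^\sol$ be its maximal prosolvable quotient. We denote by $\widehat F^{\,\sol}_\omega$ the free prosolvable group on a countably infinite set converging to $1$. Iwasawa's criterion (\cite{Iw53}, see also \cite[Section~3.5]{RZ10}) states that a countably based prosolvable group is isomorphic to $\widehat F^{\,\sol}_\omega$ if and only if all its finite embedding problems with $E$ solvable have proper solutions.

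\begin{thm}\label{thm_main}
Let $X$ be a smooth connected projective curve of genus at least two over an algebraically closed field of characteristic $p>0$. Let $N$ be a closed normal subgroup of its \'etale fundamental group $\pi$, with $\pi/N$ abelian. The following are equivalent:
\begin{enumerate}
\item condition \eqref{condition_D} holds;
\item every finite embedding problem for $N$ with $p$-solvable kernel has a proper solution;
\item $N^\sol\cong\widehat F^{\,\sol}_\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. We argue by induction on the order of the kernel $K$, the case $K=1$ being trivial. Let $K_1\subset K$ be a minimal non-trivial normal subgroup of $E$. By induction, $\alpha$ lifts to a surjection $\alpha_1:N\to E/K_1$. The embedding problem formed by $\alpha_1$ and $E\to E/K_1$ has minimal kernel $K_1$. Since $K$ is $p$-solvable, $K_1$ is abelian or has order prime to $p$. Proposition \ref{prop_abelian} or Proposition \ref{prop_nonabelian} provides a proper solution, and it is also a proper solution of the original problem.

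$(2)\Rightarrow(3)$. The group $N^\sol$ is countably based, and every homomorphism from $N$ to a finite solvable group factors through it. Solvable groups are $p$-solvable, so Iwasawa's criterion applies.

$(3)\Rightarrow(1)$. Suppose that the $\ell$-part of $\pi/N$ is finite for some $\ell\neq p$. Choose an open subgroup $U\supset N$ such that $U/N$ has order prime to $\ell$. By \S\ref{sect_etale} there are $x,y\in\HH^1(U,\FF_\ell)$ with $x\cup y\neq0$ in $\HH^2(U,\FF_\ell)$. Restriction to $N$ is injective on cohomology with coefficients in $\FF_\ell$, so $x|_N\cup y|_N\neq0$. The classes $x|_N$ and $y|_N$ come from $N^\sol$, whence $\HH^2(N^\sol,\FF_\ell)\neq0$. But an extension of $\widehat F^{\,\sol}_\omega$ by $\FF_\ell$ is prosolvable, and therefore splits. This contradicts (3).
\end{proof}

Put $\widehat\ZZ'=\prod_{\ell\neq p}\ZZ_\ell$, and fix any surjection $\pi\to\widehat\ZZ'$. Its kernel satisfies \eqref{condition_D}. For $m$ prime to $p$, let $X(m)\to X$ be the associated cyclic cover of degree $m$.

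\begin{cor}\label{cor_structure}
The closed commutator subgroup of $\pi^\sol$ is isomorphic to $\widehat F^{\,\sol}_\omega$. So is the kernel of $\pi^\sol\to\widehat\ZZ'$, and
\[
\pi^\sol\cong\widehat F^{\,\sol}_\omega\rtimes\widehat\ZZ' .
\]
\end{cor}

\begin{proof}
Solvable groups are closed under subgroups and extensions. So if $\pi/N$ is abelian, the kernel of $\pi^\sol\to\pi/N$ is $N^\sol$. Apply Theorem \ref{thm_main} to the closed commutator subgroup of $\pi$ and to the kernel of $\pi\to\widehat\ZZ'$. The second extension splits because $\widehat\ZZ'$ is projective.
\end{proof}

\begin{cor}\label{cor_covers}
Let $Y\to X$ be an \'etale $G$-cover such that $Y\times_XX(m)$ is connected for all $m$ prime to $p$, and let $E\to G$ be a surjection of finite groups with $p$-solvable kernel. Then, for some $m$, the $G$-cover $Y\times_XX(m)\to X(m)$ is the quotient of a connected \'etale $E$-cover of $X(m)$. In particular, every finite $p$-solvable group is the Galois group of a connected \'etale cover of some $X(m)$.
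\end{cor}

\begin{proof}
Let $\rho:\pi\to G$ define $Y$, and let $N$ be the kernel of $\pi\to\widehat\ZZ'$. By assumption $\rho|_N$ is surjective, so it lifts to a surjection $\psi:N\to E$. Extend $\psi$ to an open subgroup containing $N$. The homomorphisms $\varepsilon\psi$ and $\rho$ agree on an open subgroup $U\supset N$, and $X_U=X(m)$ for some $m$. The restriction of $\psi$ to $U$ defines the required cover. For the last assertion take $G=1$.
\end{proof}

\begin{rem}
By the induction in the proof of Theorem \ref{thm_main} and Iwasawa's criterion for profinite groups, a subgroup $N$ satisfying \eqref{condition_D} is free profinite of countably infinite rank if and only if one further class of embedding problems has proper solutions. These are the problems whose kernel is minimal, non-abelian and of order divisible by $p$. Our method does not apply to them.
\end{rem}

\appendix
\section{}

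\subsection{Proof of Lemma \ref{lem_torsion}}\label{proof_torsion}
Suppose that a proper closed subset of $B$ contains infinitely many points of $\Lambda$. Then there is an irreducible closed subset $Z\neq B$ of positive dimension in which $Z\cap\Lambda$ is dense. Let $S$ be the stabilizer of $Z$ under translations, with its reduced structure. We have $S\neq B$, so $\Lambda\cap S$ is a proper subgroup of $\Lambda\cong\QQ_\ell/\ZZ_\ell$, and hence finite.

Let $Z'$ be the image of $Z$ in $B'=B/S$. The $\ell$-power torsion points of $B'$ lying on $Z'$ form an infinite dense subset of $Z'$, and no non-zero point of $B'(k)$ stabilizes $Z'$. Choose a finitely generated subfield $k_0\subset k$ over which $B'$, $Z'$ and all points of $B'[\ell^2]$ are defined. The torsion subgroup of $B'(k_0)$ is finite, by the Lang--N\'eron theorem.

Let $x\in Z'(k)$ be an $\ell$-power torsion point which is not in $B'(k_0)$. It is separable over $k_0$, so there is $\sigma\in\mathrm{Gal}(k_0^{\mathrm{sep}}/k_0)$ such that $(\sigma-1)x$ has order $\ell^{e+1}$ for some $e\geq0$. Every power $\tau$ of $\sigma$ acts on the Tate module $T_\ell B'$ as the identity modulo $\ell^2$. Hence $1+\tau+\cdots+\tau^{\ell-1}$ is $\ell$ times an automorphism of $T_\ell B'$. Applying this to $\tau=\sigma^{\ell^i}$ for $0\leq i<e$, we get
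\[
\sigma^{\ell^e}-1=\ell^e\,w\,(\sigma-1)
\]
for an automorphism $w$ of $T_\ell B'$. Therefore $z=\sigma^{\ell^e}x-x$ has order exactly $\ell$. Moreover $x+z\in Z'$, since $Z'$ is defined over $k_0$.

Thus all but finitely many $\ell$-power torsion points on $Z'$ lie in
\[
\bigcup_{0\neq z\in B'[\ell]}Z'\cap(Z'-z).
\]
This is a proper closed subset of $Z'$. As $Z'$ is irreducible of positive dimension, this contradicts the density of these points. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem_surface}}\label{proof_surface}
Let $K=\ker\varepsilon$. Among the lifts of the given surjection choose one, $\psi$, whose image $H$ has the largest order. We have $HK=E$, so it suffices to show that $K\subset H$.

Put $x_i=\psi(a_i)$ and $y_i=\psi(b_i)$. There are $m+1>|E|^2$ partial products
\[
[x_1,y_1]\cdots[x_j,y_j],\qquad 0\leq j\leq m,
\]
so at least $|E|+1$ of them are equal. This gives disjoint non-empty intervals $I_1,\ldots,I_{|E|}$ in $\{1,\ldots,m\}$, on each of which the ordered product of the $[x_i,y_i]$ is $1$. Let $D_t$ be the subgroup generated by the $x_i,y_i$ with $i\in I_t$. Let $H_0$ be generated by the $x_i,y_i$ with $i$ in none of the intervals, and put $H_t=\langle H_{t-1},D_t\rangle$. The chain
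\[
H_0\subset H_1\subset\cdots\subset H_{|E|}=H
\]
cannot be strictly increasing. Fix $t$ with $H_t=H_{t-1}$. Then $H$ is generated by the $x_i,y_i$ with $i\notin I_t$. By the maximality of $|H|$, every lift which agrees with $\psi$ outside $I_t$ has image exactly $H$.

For $\kappa\in K$, conjugating all $x_i,y_i$ with $i\in I_t$ by $\kappa$ gives such a lift. Hence $[K,D_t]\subset H$. The group $[K,D_t]$ is a normal subgroup of $K$. If it is non-trivial, its conjugates under $H$ generate a non-trivial subgroup of $H\cap K$ which is normal in $HK=E$. By the minimality of $K$ we get $K\subset H$.

Otherwise $K$ centralizes $D_t$. Choose $i\in I_t$. For $\kappa\in K$ we have $[\kappa x_i,y_i]=[x_i,y_i]$, so replacing $x_i$ by $\kappa x_i$ again gives a lift which agrees with $\psi$ outside $I_t$. Hence $\kappa x_i\in H$, and so $\kappa\in H$. In both cases $K\subset H$. \hfill$\Box$

\end{document}
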